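\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Pval}{\mathfrak p}
\newcommand{\Eval}{\mathfrak e}
\newcommand{\CI}{\mathfrak C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathtt E}
\newcommand{\Qtt}{\mathtt Q}
\newcommand{\Rtt}{\mathtt R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
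\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label={\rm(\arabic*)}}

\title{Admissible anytime-valid sequential inference\\
is characterized by martingales and improper priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramdas, Ruf, Larsson and Koolen showed that admissible p-processes, e-processes, sequential tests and confidence sequences are built from martingales. For composite nulls, their necessary conditions assume a reference measure and are not sufficient. For p-processes, a gap remains even under a point null. We give conditions that are both necessary and sufficient. Under a finite null, admissibility is equivalent to an explicit martingale identity. Under an arbitrary null, an e-process is admissible if and only if it can be certified by improper priors on null laws and stopping times. The other instruments obey parallel criteria, provided that they leave some of the external randomness unused. The priors can be taken countably additive for every analytic null, dominated or not, but not for every null. We deduce that products of admissible e-variables for analytic nulls are admissible e-processes under independence. We also find all nonrandomized admissible e-processes for the subGaussian null, and prove the conjecture that the subGaussian supermartingale is admissible for nonatomic distributions.
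\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that a team monitors observations $X_1,X_2,\dots$ and may stop whenever it likes. It wants evidence against the hypothesis that the law of the data lies in a set $\Qcal$. A statistician supplies an \emph{e-process}: a nonnegative adapted sequence $(\Eval_t)$ whose expectation is at most one at every stopping time and under every $\Qtt\in\Qcal$. Before committing to it, the team asks whether some other e-process is never smaller and sometimes larger. If there is one, it can be exhibited. If there is none, what can the statistician exhibit?

Here is a concrete instance. Let $\Qcal$ say that the data are i.i.d.\ $N(m,1)$ for some $m<0$, and let
\begin{equation}\label{eq:exp}
\Eval_t=\exp\Big(\sum_{s\le t}X_s-\frac t2\Big).
\end{equation}
This is a strict supermartingale under every null law, so there seems to be room for improvement. Let $\Qtt_k$ be the law with mean $-2^{-k}$. Stopping at time $t$ under $\Qtt_k$ leaves at most $t2^{-k}$ of the unit budget unspent, and these amounts are summable in $k$. On the other hand, $\sum_k\Qtt_k(A)=\infty$ for every event $A$ that is observable at time $t$ and has positive probability. So adding a positive constant to $\Eval_t$ on $A$ overspends under some $\Qtt_k$. Our main result says that an argument of this kind is \emph{always} available when no improvement exists.

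\bigskip
\textbf{Admissibility.}
An instrument that cannot be improved is called admissible. Ramdas, Ruf, Larsson and Koolen~\cite{RRLK} studied this notion for e-processes, p-processes, sequential tests and confidence sequences. For a point null they characterized the admissible e-processes and tests, and gave a necessary and a different sufficient condition for p-processes~\cite[Section~6]{RRLK}. For a locally dominated composite null they showed that an admissible e-process is an essential infimum of martingales, one for each null law. In the other direction, it suffices to be a martingale under a rich enough family of null laws~\cite[Section~7]{RRLK}. They showed that the necessary condition is not sufficient~\cite[Section~8.1]{RRLK}, and the example above shows that the sufficient one is not necessary.

We close these gaps. Theorem~\ref{thm:finite} characterizes admissibility for every finite null by a martingale identity. Theorem~\ref{thm:main} treats arbitrary nulls. For real observations and a locally dominated null, it says that an e-process is admissible if and only if there are weights $w_k\ge0$, laws $\Qtt_k\in\Qcal$ and bounded stopping times $\tau_k$ such that
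\begin{equation}\label{eq:certificate}
\sum_k w_k\big(1-\EE_{\Qtt_k}[\Eval_{\tau_k}]\big)<\infty
\qquad\text{and}\qquad
\sum_k w_k\,\Qtt_k(A\cap\{\tau_k=t\})=\infty
\end{equation}
for all $t$ and all events $A$ that are observable at time $t$ and have positive probability under some null law. The point is that the weights do not depend on $A$. Without a reference measure, the sums become integrals against improper priors. We use the necessity of this criterion to prove that admissibility is preserved under independent products (Theorem~\ref{thm:product}). Finally, Theorem~\ref{thm:subG} lists the nonrandomized admissible e-processes for the subGaussian null, and settles the conjecture at the end of~\cite[Section~9]{RRLK}.

\bigskip
\textbf{Earlier work.}
Since~\cite{RRLK}, exact descriptions have been found for structured nulls. Larsson, Ramdas and Ruf~\cite{LRR} describe the admissible e-variables, for a single observation, under finitely many constraints, one-sided sub-$\psi$ constraints, and group invariance. Clerico~\cite{Clerico} describes the admissible e-processes when the conditional mean of a finite-dimensional statistic is constrained. The subGaussian null has a continuum of constraints and is not of this type. Ramdas and Martinez-Taboada~\cite[Appendix~A]{RM} prove one-round admissibility of particular subGaussian e-values. Closest to~\eqref{eq:certificate} is the `diffuse-null exhaustion' lemma of Ramdas~\cite[Section~3]{Ramdas}, a sufficient condition for one e-variable under a dominated null.

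Certifying admissibility by a sequence of priors is an idea of Blyth~\cite{Blyth} and Stein~\cite{Stein} in decision theory. In the dominated case, our duality lemma is close to the decomposition of convex sets of random variables by Brannath and Schachermayer~\cite{BS}. Finitely additive measures enter nondominated testing in the work of Larsson, Ruf and Ramdas~\cite{LRRtest}. To avoid them for analytic nulls we use capacitability, as Mokobodzki did to separate orthogonal sets of measures; see~\cite{Talagrand} and~\cite[Chapter~IX]{KL}.

\bigskip
\textbf{Paper outline.}
Section~\ref{sec:prelim} fixes notation and reduces improvements to a simple form. Sections~\ref{sec:finite} and~\ref{sec:main} treat finite and arbitrary nulls. Section~\ref{sec:product} concerns products, and Section~\ref{sec:subG} the subGaussian null. Appendix~\ref{sec:examples} gives counterexamples that explain the two side conditions in Theorem~\ref{thm:main}.

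\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The observations take values in a measurable space $\Xcal$. We work on $\Omega=[0,1]^2\times\Xcal^{\NN}$ with the filtration $\Fcal_t=\sigma(U,V,X_1,\dots,X_t)$, $t\in\NN_0$. Under every law considered, $U$ and $V$ are uniform, and $U$, $V$ and the data are independent. Since $[0,1]^2$ and $[0,1]$ are isomorphic as probability spaces, this is the setting of~\cite{RRLK} with the external randomness split in two. An instrument \emph{leaves spare randomness} if it does not depend on $V$. Every nonrandomized instrument does. Any other can be made to, without changing its joint law with the data, by generating its randomness from $U$ alone.

The null $\Qcal$ is a nonempty set of laws. An event is \emph{polar} if every $\Qtt\in\Qcal$ gives it probability zero, and \emph{quasi-surely} (q.s.) means outside a polar event. The null is \emph{locally dominated} by a probability measure $\Rtt$ if each $\Qtt\in\Qcal$ has a density $Z^\Qtt_t$ with respect to $\Rtt$ on each $\Fcal_t$. When $\Xcal$ is Polish, so is the space of laws with the weak topology, and $\Qcal$ is \emph{analytic} if it is a continuous image of $\NN^\NN$. Every nonempty Borel set of laws is analytic, as is every family that is Borel parametrized by a Polish space; see~\cite[Sections~14 and~17]{Kechris}. We often write $\nu(f)$ for $\int f\,\dd\nu$.

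The instruments are the following adapted sequences.
\begin{enumerate}
\item A \emph{p-process} is a nonincreasing $[0,1]$-valued $(\Pval_t)$ whose limit satisfies $F_\Qtt(a):=\Qtt(\Pval_\infty\le a)\le a$ for all $a\in[0,1]$ and $\Qtt\in\Qcal$. We put $F_\Qtt(a-):=\Qtt(\Pval_\infty<a)$.
\item An \emph{e-process} is a $[0,\infty]$-valued $(\Eval_t)$ with $\EE_\Qtt[\Eval_\tau]\le1$ for all bounded stopping times $\tau$ and $\Qtt\in\Qcal$. Allowing all stopping times gives the same notion~\cite[Lemma~6]{RRLK}.
\item A \emph{sequential test} of level $\alpha\in(0,1)$ is a nondecreasing $\{0,1\}$-valued $(\psi_t)$ whose limit satisfies $\Qtt(\psi_\infty=1)\le\alpha$ for all $\Qtt\in\Qcal$.
\end{enumerate}
Monotonicity costs nothing, since taking the running extremum of a p-process or a test preserves validity. An instrument is \emph{inadmissible} if another of the same kind is q.s.\ at least as good at all times, and strictly better at some time on a nonpolar event. Better means smaller in~(1) and larger in~(2) and~(3). The competitor may always use both $U$ and $V$.

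We need two constructions from~\cite{RRLK}. The conditional supremum $\bigvee_\Qtt[Y\mid\Fcal_t]$ is the smallest $\Fcal_t$-measurable $\Qtt$-a.s.\ upper bound on $Y$. As a process in $t$, it is a \emph{max-martingale}. The \emph{Snell envelope} of an e-process under $\Qtt$ is
\[
L_t=\esssup_{\tau\ge t,\ \tau\text{ bounded}}\EE_\Qtt[\Eval_\tau\mid\Fcal_t].
\]
It is a $\Qtt$-supermartingale with $L_t\ge\Eval_t$ and $\EE_\Qtt[L_0]=\sup_\tau\EE_\Qtt[\Eval_\tau]$; see the proof of~\cite[Lemma~6]{RRLK}. Write its Doob decomposition as $L_t=M^\Qtt_t-C_t$, where $(C_t)$ is predictable and nondecreasing with $C_0=0$. We call $(M^\Qtt_t)$ the \emph{Snell martingale}.

\subsection{A one-event improvement lemma}

If an instrument can be improved at all, then it can be improved on a single event.

\begin{lemma}[One-event improvements]\label{lem:one}
Let $\Qcal$ be any null.
\begin{enumerate}
\item A p-process is inadmissible if and only if there are $t\in\NN_0$, a rational $c\in(0,1)$ and a nonpolar $A\in\Fcal_t$ with $A\subset\{\Pval_t>c\}$ such that
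\[
\Qtt(A\cap\{\Pval_\infty>a\})\le a-F_\Qtt(a)\quad\text{for all }\Qtt\in\Qcal\text{ and }a\in[c,1].
\]
\item An e-process is inadmissible if and only if there are $t\in\NN_0$, $\eps>0$ and a nonpolar $A\in\Fcal_t$ such that
\[
\eps\,\Qtt(A\cap\{\tau=t\})\le1-\EE_\Qtt[\Eval_\tau]\quad\text{for all }\Qtt\in\Qcal\text{ and bounded }\tau.
\]
\item A sequential test is inadmissible if and only if there are $t\in\NN_0$ and a nonpolar $A\in\Fcal_t$ with $A\subset\{\psi_t=0\}$ such that
\[
\Qtt(A\cap\{\psi_\infty=0\})\le\alpha-\Qtt(\psi_\infty=1)\quad\text{for all }\Qtt\in\Qcal.
\]
\end{enumerate}
In {\rm(1)} it is enough to check rational $a$. If $\Xcal$ is Polish, then in {\rm(2)} it is enough to check $\tau$ in a fixed countable set $\mathcal T_0$.
\end{lemma}

\begin{proof}
Consider the following changes, made on $A$ only: replace $\Pval_s$ by $\Pval_s\wedge c$ for $s\ge t$; add $\eps$ to $\Eval_t$; set $\psi_s=1$ for $s\ge t$. Each is a strict improvement (note that $\Eval_t<\infty$ q.s.), and the displayed inequality says exactly that the result is valid. Conversely, suppose that $(\Pval'_t)$, $(\Eval'_t)$ or $(\psi'_t)$ witnesses inadmissibility. For suitable $t$, $c$ and $\eps$, the event $A=\{\Pval'_t\le c<\Pval_t\}$, $A=\{\Eval'_t\ge\Eval_t+\eps\}$ or $A=\{\psi'_t>\psi_t\}$ is nonpolar. The changed instrument is q.s.\ no better than the witness, so it is valid.

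Rational $a$ suffice because distribution functions are monotone. For Polish $\Xcal$, choose increasing countable algebras $\mathcal B_s$ that generate $\Fcal_s$. Let $\mathcal T_0$ consist of the bounded stopping times with $\{\tau=s\}\in\mathcal B_s$ for all $s$. Given $\Qtt$ and a stopping time $\tau\le T$, pick $B^n_s\in\mathcal B_s$ with $\Qtt(B^n_s\triangle\{\tau=s\})\le2^{-n}$, and set $\tau_n=T\wedge\inf\{s:B^n_s\text{ occurs}\}$. Then $\tau_n\in\mathcal T_0$, and $\Qtt$-a.s.\ $\tau_n=\tau$ for large $n$. By Fatou's lemma, validity of the changed process on $\mathcal T_0$ implies validity at $\tau$.
\end{proof}

\section{Admissible inference for finite nulls via martingales}\label{sec:finite}

In this section $\Qcal$ is finite, so it is dominated by the average $\Rtt$ of its elements. An $\Fcal_t$-measurable variable that is defined $\Qtt$-a.s.\ is defined q.s.\ on $\{Z^\Qtt_t>0\}$. The extrema below run over the laws with $Z^\Qtt_t>0$, that is, those that the data have not yet ruled out.

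\begin{theorem}[Necessary and sufficient conditions for finite nulls]\label{thm:finite}
Let $\Qcal$ be finite. A p-process, e-process or sequential test is admissible if and only if the corresponding identity holds q.s.\ for every $t\in\NN_0$.
\begin{enumerate}
\item $\Pval_t=\max_{\Qtt}\bigvee_\Qtt\big[F_\Qtt(\Pval_\infty-)\bigm|\Fcal_t\big]$.
\item $\Eval_t=\min_{\Qtt\ \mathrm{tight}}M^\Qtt_t$. Here $(M^\Qtt_t)$ is the Snell martingale, $\Qtt$ is tight if $\EE_\Qtt[M^\Qtt_0]=1$, and an empty minimum is $\infty$.
\item $\psi_t=\min_{\Qtt\ \mathrm{tight}}\1_{N^\Qtt_t=1/\alpha}$. Here $N^\Qtt_t=\Qtt(\psi_\infty=1\mid\Fcal_t)/\alpha$, $\Qtt$ is tight if $\EE_\Qtt[N^\Qtt_0]=1$, and an empty minimum is $1$.
\end{enumerate}
\end{theorem}

For a point null, (2) and (3) are the martingale characterizations of~\cite[Section~6]{RRLK}. Statement (1) closes the gap left there: a p-process for $\{\Qtt\}$ is admissible exactly when
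\[
\Pval_t={\textstyle\bigvee_\Qtt}\big[F_\Qtt(\Pval_\infty-)\bigm|\Fcal_t\big]\qquad\text{for all }t.
\]
The left limit is what accounts for atoms of $\Pval_\infty$. For infinite nulls a different kind of condition is needed.

\begin{example}[Finiteness matters]
The admissible process~\eqref{eq:exp} satisfies $\Eval_t<M^\Qtt_t$ for all $t\ge1$ and all null laws $\Qtt$, so the minimum in (2) need not be attained. Nor can it be replaced by an infimum. Let $\Qcal$ consist of the i.i.d.\ Bernoulli$(q)$ laws with $0<q<1$, and let $\Eval_t=\prod_{s\le t}(1-X_s)$. Every law is tight and $M^\Qtt_t=\Eval_t+q\sum_{s<t}\Eval_s$, so $\Eval_t=\inf_\Qtt M^\Qtt_t$. Yet the constant one is strictly better.
\end{example}

In the three proofs we \emph{shrink} events as follows. If $B\in\Fcal_t$ is nonpolar and $\eta>0$, then $A=B\cap\{U\in I\}$ is nonpolar for some interval $I$ of length at most $\eta$, and $\Qtt(A)\le\eta$ for every $\Qtt$.

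\subsection{The condition for p-processes (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(1)]
Put $q^\Qtt_t=\bigvee_\Qtt[F_\Qtt(\Pval_\infty-)\mid\Fcal_t]$. Since $\Pval_\infty\le\Pval_t$, validity gives
\begin{equation}\label{eq:chain}
q^\Qtt_t\le F_\Qtt(\Pval_t-)\le F_\Qtt(\Pval_t)\le\Pval_t,\qquad\Qtt\text{-a.s.}
\end{equation}
Suppose that the identity fails at time $t$. Then $\{\max_\Qtt q^\Qtt_t\le b,\ \Pval_t>c\}$ is nonpolar for some rationals $0<b<c<1$. Shrink it to an event $A$ with $\Qtt(A)\le c-b$ for all $\Qtt$. Fix $\Qtt$ and $a\ge c$. If $F_\Qtt(a)\le b$, then $\Qtt(A)\le a-F_\Qtt(a)$. If $F_\Qtt(a)>b$, then $F_\Qtt(\Pval_\infty-)>b$ on $\{\Pval_\infty>a\}$, whereas $F_\Qtt(\Pval_\infty-)\le q^\Qtt_t\le b$ holds $\Qtt$-a.s.\ on $A$. In that case $\Qtt(A\cap\{\Pval_\infty>a\})=0$. Lemma~\ref{lem:one}(1) shows that $(\Pval_t)$ is inadmissible.

Now assume the identity at all times, and suppose for contradiction that $t,c,A$ are as in Lemma~\ref{lem:one}(1). For each $\Qtt$ with $\Qtt(A)>0$, let $m_\Qtt$ be the $\Qtt$-essential supremum of $\Pval_\infty$ on $A$. The inequality in the lemma gives
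\begin{equation}\label{eq:strict}
F_\Qtt(a)<a\qquad\text{for }c\le a<m_\Qtt.
\end{equation}
Let $s\ge t$. Since $A\in\Fcal_s$, we have $q^\Qtt_s\le m_\Qtt$ on $A$, $\Qtt$-a.s. On the event $D^\Qtt_s=A\cap\{\Pval_s=q^\Qtt_s>c\}$, all the terms of~\eqref{eq:chain} at time $s$ are equal. Hence~\eqref{eq:strict} forces
\begin{equation}\label{eq:pinned}
\Pval_s=m_\Qtt=F_\Qtt(m_\Qtt-)\qquad\text{on }D^\Qtt_s,\ \Qtt\text{-a.s.}
\end{equation}
By the assumed identity, q.s.\ on $A$ every $\Pval_s$ with $s\ge t$ therefore lies in
\[
J=[0,c]\cup\{m_\Qtt:\Qtt(A)>0\}.
\]
The set $J$ is closed, so $\Pval_\infty\in J$ q.s.\ on $A$. The identity at time $t$ also provides a $\Qtt$ with $\Qtt(D^\Qtt_t)>0$. For this law, \eqref{eq:pinned} gives $m_\Qtt>c$ and $\Qtt(\Pval_\infty<m_\Qtt)=m_\Qtt$. As $m_\Qtt$ is an isolated point of $J$ and is the essential supremum of $\Pval_\infty$ on $A$, we have $\Qtt(\Pval_\infty=m_\Qtt)>0$. Thus $F_\Qtt(m_\Qtt)>m_\Qtt$, contradicting validity.
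\end{proof}

\subsection{The condition for e-processes (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(2)]
The minimum is always at least $\Eval_t$. If the identity fails, then the minimum is at least $\Eval_t+\eps$ on a nonpolar event in $\Fcal_t$, for some $t$ and $\eps\in(0,1]$. Shrink this event to an $A$ with $\Qtt(A)\le1-\EE_\Qtt[M^\Qtt_0]$ for every $\Qtt$ that is not tight. Adding $\eps\1_A$ to $\Eval_t$ preserves validity under those laws. It also does under a tight law, because the new process stays below $(M^\Qtt_s)$. So $(\Eval_t)$ is inadmissible.

Now assume the identity, and suppose that adding $\eps\1_A$ to $\Eval_t$ preserves validity for some nonpolar $A\in\Fcal_t$. There is a tight $\Qtt$ under which $B=A\cap\{\Eval_t=M^\Qtt_t\}$ has positive probability. Work under $\Qtt$. Let $L_s=M^\Qtt_s-C_s$ and $L'_s\ge L_s$ be the Snell envelopes of the old and the new process. Since $(C_s)$ is predictable, $\sigma=t\wedge\inf\{s:C_{s+1}>0\}$ is a stopping time, and $C_\sigma=0$. Therefore
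\[
1=\EE_\Qtt[M^\Qtt_\sigma]=\EE_\Qtt[L_\sigma]\le\EE_\Qtt[L'_\sigma]\le\EE_\Qtt[L'_0]\le1,
\]
so $L'_\sigma=L_\sigma$ a.s. On $B$ we have $C_t=0$ and $L_t=\Eval_t$. Hence $\sigma=t$ and $L'_\sigma\ge L_\sigma+\eps$ on $B$, a contradiction. Lemma~\ref{lem:one}(2) now gives admissibility.
\end{proof}

\subsection{The condition for sequential tests (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(3)]
The minimum is always at least $\psi_t$. Suppose that it is larger on a nonpolar $B\in\Fcal_t$. Then $B\subset\{\psi_t=0\}$, and $\Qtt(B\cap\{\psi_\infty=0\})=0$ for all tight $\Qtt$. Shrink $B$ to an $A$ with $\Qtt(A)\le\alpha-\Qtt(\psi_\infty=1)$ for all other $\Qtt$. Lemma~\ref{lem:one}(3) gives inadmissibility.

Conversely, assume the identity, and let $A\in\Fcal_t$ be a nonpolar subset of $\{\psi_t=0\}$. Some tight $\Qtt$ has $\Qtt(A\cap\{N^\Qtt_t<1/\alpha\})>0$. Then $\Qtt(A\cap\{\psi_\infty=0\})>0=\alpha-\Qtt(\psi_\infty=1)$, so the inequality in Lemma~\ref{lem:one}(3) fails.
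\end{proof}

\section{Admissible inference for arbitrary nulls via improper priors}\label{sec:main}

An \emph{improper prior} on a set $\Theta$ is a countable sum $\pi=\sum_k\pi_k$ of finite, nonnegative, finitely additive measures on $\Theta$. For bounded $f\ge0$ we put $\int f\,\dd\pi=\sum_k\int f\,\dd\pi_k\in[0,\infty]$. Below, $\Theta$ is $\Qcal$, or consists of pairs $(\Qtt,a)$ with $a\in[0,1]$, or of pairs $(\Qtt,\tau)$ with $\tau$ a bounded stopping time. In general the $\pi_k$ are defined on all subsets of $\Theta$. For Polish $\Xcal$ we also allow \emph{countably additive} priors, for which each $\pi_k$ is a finite Borel measure on $\Qcal$, paired with a single $a$ or $\tau$ where applicable.

\begin{theorem}[Necessary and sufficient conditions for arbitrary nulls]\label{thm:main}
Let $\Qcal$ be any null.
\begin{enumerate}
\item A p-process that leaves spare randomness is admissible if and only if, for each $\Qtt_0\in\Qcal$, there is an improper prior $\pi$ on pairs $(\Qtt,a)$ with
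\[
\int\big(a-F_\Qtt(a)\big)\,\dd\pi<\infty
\qquad\text{and}\qquad
\int\1_{a\ge c}\,\Qtt(A\cap\{\Pval_\infty>a\})\,\dd\pi=\infty
\]
for all $t$, all rational $c\in(0,1)$ and all $A\in\Fcal_t$ with $\Qtt_0(A\cap\{\Pval_t>c\})>0$.
\item An e-process is admissible if and only if, for each $\Qtt_0\in\Qcal$, there is an improper prior $\pi$ on pairs $(\Qtt,\tau)$ with
\[
\int\big(1-\EE_\Qtt[\Eval_\tau]\big)\,\dd\pi<\infty
\qquad\text{and}\qquad
\int\Qtt(A\cap\{\tau=t\})\,\dd\pi=\infty
\]
for all $t$ and all $A\in\Fcal_t$ with $\Qtt_0(A)>0$.
\item A sequential test that leaves spare randomness is admissible if and only if, for each $\Qtt_0\in\Qcal$, there is an improper prior $\pi$ on $\Qcal$ with
\[
\int\big(\alpha-\Qtt(\psi_\infty=1)\big)\,\dd\pi<\infty
\qquad\text{and}\qquad
\int\Qtt(A\cap\{\psi_\infty=0\})\,\dd\pi=\infty
\]
for all $t$ and all $A\in\Fcal_t$ with $\Qtt_0(A\cap\{\psi_t=0\})>0$.
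\end{enumerate}
Suppose further that $\Xcal$ is Polish. If $\Qcal$ is analytic, then $\pi$ can be chosen countably additive. If $\Qcal$ is locally dominated, then $\pi$ can be chosen as a countable sum of point masses that does not depend on $\Qtt_0$.
\end{theorem}

Spare randomness is used only for necessity. Example~\ref{ex:spare} shows that (3) is false without it, and Example~\ref{ex:analytic} shows that countably additive priors do not suffice for all nulls. Before the proof, we restate (2) in terms of martingales.

\begin{corollary}[The exact role of martingales]\label{cor:mart}
Let $\Xcal$ be Polish and $\Qcal$ locally dominated. A nonnegative adapted process $(\Eval_t)$ is an admissible e-process if and only if both of the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item Under each $\Qtt\in\Qcal$, it is bounded above by a $\Qtt$-martingale $(\widetilde M^\Qtt_t)$ with mean one.
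\item There are $w_k\ge0$, $\Qtt_k\in\Qcal$ and bounded stopping times $\tau_k$ with
\[
\sum_kw_k\,\EE_{\Qtt_k}\big[\widetilde M^{\Qtt_k}_{\tau_k}-\Eval_{\tau_k}\big]<\infty
\qquad\text{and}\qquad
\sum_kw_kZ^{\Qtt_k}_t\1_{\tau_k=t}=\infty\ \text{ q.s., for all }t.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) is equivalent to validity: use optional stopping in one direction, and add a constant to the Snell martingale in the other. Given (i), the first sum in (ii) is the first sum in~\eqref{eq:certificate}. If $f$ denotes the second sum in (ii), then the second sum in~\eqref{eq:certificate} is $\int_Af\,\dd\Rtt$. This is infinite for all nonpolar $A\in\Fcal_t$ exactly when each event $\{f\le n\}$ is polar. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

The two conditions of~\cite{RRLK} lie on either side of this one. Their necessary condition says that the gap $\widetilde M^\Qtt_t-\Eval_t$ has essential infimum zero, and their sufficient condition makes it vanish under enough laws. Admissibility holds exactly when the gap can be made summable as in (ii).

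\subsection{A duality lemma}

Lemma~\ref{lem:one} says that every attempted improvement of an admissible instrument is defeated by some null law, which may depend on the attempt. The next lemma produces one prior that defeats all attempts visible to a given measure.

\begin{lemma}[Duality lemma]\label{lem:dual}
Let $\mu$ be a finite measure on a $\sigma$-field $\Acal$. For $\theta$ in a nonempty set $\Theta$, let $s(\theta)\in[0,1]$ and let $\nu_\theta$ be a subprobability measure on $\Acal$. Assume that
\begin{equation}\label{eq:D}
\text{whenever $\mu(A)>0$ and $\eps>0$, some $\theta\in\Theta$ has $\eps\,\nu_\theta(A)>s(\theta)$.}
\end{equation}
Then there is an improper prior $\pi=\sum_k\pi_k$ on $\Theta$ such that
\[
\int s\,\dd\pi\le1,\qquad\text{and}\qquad\int\nu_\theta(A)\,\pi(\dd\theta)=\infty\quad\text{whenever }\mu(A)>0.
\]
Suppose also that $\Acal$ is countably generated, that $\Theta$ is an analytic subset of a Polish space, and that $s$ and all the maps $\theta\mapsto\nu_\theta(A)$ are Borel on $\Theta$. Then the $\pi_k$ can be taken to be finite Borel measures.
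\end{lemma}

\begin{proof}
Let $H$ be the set of $\Acal$-measurable functions with values in $[0,1]$. For $z=(\theta,n)\in\Theta\times\NN$ and $S\subset\Theta\times\NN$, define
\[
\rho_z=\frac{\nu_\theta}{s(\theta)+1/n},\qquad
v(S)=\sup\{\mu(h):h\in H,\ \rho_z(h)\le1\text{ for all }z\in S\}.
\]
Call the functions in this supremum \emph{feasible} for $S$. Rescaling $h$ shows that, if $v(S)<\delta$, then
\begin{equation}\label{eq:scale}
\mu(h)\le\delta+\delta\sup_{z\in S}\rho_z(h)\qquad\text{for all }h\in H.
\end{equation}

\emph{Step 1: two properties of $v$.} First, $v(\Theta\times\NN)=0$. Indeed, a feasible $h$ satisfies $\eps\nu_\theta(h\ge\eps)\le\nu_\theta(h)\le s(\theta)$ for all $\theta$, so $\mu(h\ge\eps)=0$ for every $\eps>0$ by~\eqref{eq:D}.

Second, if $S_j\uparrow S$, then $v(S_j)\downarrow v(S)$. Clearly $v(S_j)$ is nonincreasing and at least $v(S)$. Choose $h_j$ feasible for $S_j$ with $\mu(h_j)\ge v(S_j)-1/j$. By weak compactness in $L^2(\mu)$ and Mazur's lemma, there are finite convex combinations $\tilde h_j$ of $h_j,h_{j+1},\dots$ that converge $\mu$-a.e. Define $h=\liminf_j\tilde h_j$ at \emph{every} point. Each $\tilde h_j$ is feasible for $S_j$, so $h$ is feasible for $S$ by Fatou's lemma under each $\rho_z$. Bounded convergence gives $\mu(h)\ge\lim_jv(S_j)$.

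\smallskip
Fix $\delta>0$. In Steps 2 and 3 we find $N\in\NN$ and a probability $\lambda$ on $\Theta\times\{1,\dots,N\}$ with
\begin{equation}\label{eq:minimax}
\mu(h)\le\delta+\delta\int\rho_z(h)\,\lambda(\dd z)\qquad\text{for all }h\in H.
\end{equation}

\emph{Step 2: a finitely additive $\lambda$.} By Step 1, $S=\Theta\times\{1,\dots,N\}$ has $v(S)<\delta$ for some $N$. The functions $z\mapsto\delta+\delta\rho_z(h)-\mu(h)$, for $h\in H$, form a convex subset of $\ell^\infty(S)$. By~\eqref{eq:scale}, it misses the open convex cone $\{f:\sup f<0\}$. The Hahn--Banach theorem gives a nonzero continuous linear functional that is nonnegative on the convex set and nonpositive on the cone. This functional is positive, so after normalization it is a finitely additive probability $\lambda$. It satisfies~\eqref{eq:minimax}.

\emph{Step 3: a Borel $\lambda$ under the additional assumptions.} The $\sigma$-field $\Acal$ is generated by a map into $\{0,1\}^\NN$. Passing to image measures, we may assume that $\Acal$ is the Borel $\sigma$-field of this compact space. The map $z\mapsto\rho_z$ is then Borel into the Polish space of finite measures with the weak topology. Its graph is a relatively Borel subset of an analytic set, hence analytic. So there is a continuous surjection $y\mapsto z(y)$ from $\NN^\NN$ onto $\Theta\times\NN$ for which $y\mapsto\rho_{z(y)}$ is also continuous.

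Using Step 1, choose integers $m_1,m_2,\dots$ one after another so that the sets
\[
B_j=\{y\in\NN^\NN:y_i\le m_i\text{ for all }i\le j\}
\]
satisfy $v(z(B_j))<\delta$ for all $j$. Their intersection $K$ is compact and nonempty. By a diagonal argument, any sequence with $y^j\in B_j$ has a subsequence that converges to a point of $K$. For continuous $h\in H$, it follows that $\sup_{y\in B_j}\rho_{z(y)}(h)$ decreases to $\max_{y\in K}\rho_{z(y)}(h)$. Thus~\eqref{eq:scale} gives
\[
\mu(h)\le\delta+\delta\max_{y\in K}\rho_{z(y)}(h)\qquad\text{for all continuous }h\in H.
\]
Repeat the separation argument of Step 2 in $C(K)$, using only continuous $h$. By the Riesz representation theorem, it yields a Borel probability on $K$. Let $\lambda$ be its image under $z$. The second coordinate of $z$ is bounded on $K$ by some $N$, and~\eqref{eq:minimax} holds for continuous $h\in H$. Such functions are dense in $H$ in the $L^1$ norm of the finite measure $\mu+\int\rho_z\,\lambda(\dd z)$. Hence~\eqref{eq:minimax} holds on all of $H$.

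\emph{Step 4: summation.} Let $\lambda_k$ satisfy~\eqref{eq:minimax} with $\delta=2^{-k}$, for $k\in\NN$. Define the finite measure $\pi_k$ by
\[
\int f\,\dd\pi_k=2^{-k}\int\frac{f(\theta)}{s(\theta)+1/n}\,\lambda_k(\dd\theta,\dd n).
\]
Then $\int s\,\dd\pi_k\le2^{-k}$, and~\eqref{eq:minimax} with $h=\1_A$ gives $\int\nu_\theta(A)\,\pi_k(\dd\theta)\ge\mu(A)-2^{-k}$. Sum over $k$.
\end{proof}

\subsection{The conditions for arbitrary nulls (proof)}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sufficiency.} Suppose that the instrument is inadmissible. Take $A$ from Lemma~\ref{lem:one}, and choose $\Qtt_0$ with $\Qtt_0(A)>0$. Integrating the inequality in that lemma shows that the second integral in the theorem is at most a constant times the first. So no prior as in the theorem exists for $\Qtt_0$.

\emph{Necessity.} Let the instrument be admissible. Fix $\Qtt_0$ and $t$, and in case (1) a rational $c\in(0,1)$. We apply Lemma~\ref{lem:dual} on $\Acal=\Fcal_t$ with the following data.
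\[
\begin{array}{c|c|c|c|c}
&\theta&s(\theta)&\nu_\theta(A)&\mu(A)\\\hline
(1)&(\Qtt,a)&a-F_\Qtt(a)&\1_{a\ge c}\,\Qtt(A\cap\{\Pval_\infty>a\})&\Qtt_0(A\cap\{\Pval_t>c\})\\
(2)&(\Qtt,\tau)&1-\EE_\Qtt[\Eval_\tau]&\Qtt(A\cap\{\tau=t\})&\Qtt_0(A)\\
(3)&\Qtt&\alpha-\Qtt(\psi_\infty=1)&\Qtt(A\cap\{\psi_\infty=0\})&\Qtt_0(A\cap\{\psi_t=0\})
\end{array}
\]
In case (2), assumption~\eqref{eq:D} follows directly from Lemma~\ref{lem:one}(2). In cases (1) and (3), write $O$ for $\{\Pval_t>c\}$ or $\{\psi_t=0\}$, and suppose that~\eqref{eq:D} fails for some $A$ and $\eps$. We may assume that $A\subset O$ and $\eps\le1$. Integrate out the spare variable by setting
\[
h=\int_0^1\1_A(U,v,X_1,\dots,X_t)\,\dd v,\qquad A'=\{V<\eps h\}\in\Fcal_t.
\]
Since $O$ does not depend on $V$, we have $A'\subset O$. For every $\Qtt$ and every event $B$ that does not depend on $V$, Fubini's theorem gives $\Qtt(A'\cap B)=\eps\,\Qtt(A\cap B)$. Hence $A'$ is nonpolar, and $\nu_\theta(A')=\eps\nu_\theta(A)\le s(\theta)$ for all $\theta$. By Lemma~\ref{lem:one}, this contradicts admissibility.

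Lemma~\ref{lem:dual} now gives a prior for each of the countably many values of $t$ or $(t,c)$. Enumerate these priors, multiply the $j$th by $2^{-j}$, and add them. The sum has the required properties.

\emph{Analytic nulls.} By the last two sentences of Lemma~\ref{lem:one}, the verification of~\eqref{eq:D} stands when $a$ is restricted to the rationals and $\tau$ to $\mathcal T_0$. Then $\Theta$ is $\Qcal$ or the product of $\Qcal$ with a countable discrete set, so it is analytic. The map $\Qtt\mapsto\EE_\Qtt[Y]$ is Borel for every nonnegative Borel $Y$. Thus the second part of Lemma~\ref{lem:dual} applies.

\emph{Locally dominated nulls.} The space $L^1(\Fcal_t,\Rtt)$ is separable. Mix, with positive weights, countably many null laws whose densities are dense in $\{Z^\Qtt_t:\Qtt\in\Qcal\}$. The null sets of this mixture in $\Fcal_t$ are exactly the polar sets, so~\eqref{eq:D} holds with the mixture in place of $\Qtt_0$. Next, choose a countable $\Theta_0\subset\Theta$ whose image under $\theta\mapsto(s(\theta),\dd\nu_\theta/\dd\Rtt)\in\RR\times L^1(\Fcal_t,\Rtt)$ is dense in the image of $\Theta$. The inequality in~\eqref{eq:D} is strict, so~\eqref{eq:D} holds for $\Theta_0$. Apply the second part of Lemma~\ref{lem:dual} to the discrete space $\Theta_0$, and sum the priors as before.
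\end{proof}

\subsection{The conditions for confidence sequences}

Let $\phi$ be a functional on a model $\Pcal$, and put $\Pcal^\gamma=\{\phi=\gamma\}$ for $\gamma$ in its range. As in~\cite{RRLK}, assume that every $\Pcal^\gamma$-polar event in $\Fcal_t$ is $\Pcal$-polar. A nonincreasing $(1-\alpha)$-confidence sequence $(\CI_t)$ is the same as a family of level-$\alpha$ sequential tests $\psi^\gamma_t=\1_{\gamma\notin\CI_t}$ for the nulls $\Pcal^\gamma$. We compare confidence sequences through these tests, so a strict improvement must exclude some fixed $\gamma$ on an additional nonpolar event. No constraint links different values of $\gamma$. Hence $(\CI_t)$ is admissible if and only if every $(\psi^\gamma_t)$ is, which is the reduction of~\cite[Section~7.4]{RRLK}.

Consequently, a confidence sequence that leaves spare randomness is admissible if and only if the condition of Theorem~\ref{thm:main}(3) holds for $(\psi^\gamma_t)$ and $\Qcal=\Pcal^\gamma$, for every $\gamma$.

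\section{Products of admissible e-variables}\label{sec:product}

Let $\Mcal$ be a set of laws on $\Xcal$. A measurable $g\ge0$ is an \emph{e-variable} for $\Mcal$ if $\theta(g)\le1$ for all $\theta\in\Mcal$. It is admissible if every e-variable that is q.s.\ at least $g$ equals $g$ q.s. The next statement, without the analyticity assumption, is recorded as a conjecture in a comment in the source file of~\cite{RRLK}.

\begin{theorem}[Independent products preserve admissibility]\label{thm:product}
Let $\Xcal$ be Polish. For each $s\in\NN$, let $\Mcal_s$ be a nonempty analytic set of laws on $\Xcal$, and let $g_s$ be a real-valued admissible e-variable for $\Mcal_s$. Let $\Qcal$ consist of all laws under which the $X_s$ are independent and $X_s$ has its law in $\Mcal_s$. Then $\Eval_t=\prod_{s\le t}g_s(X_s)$ is an admissible e-process for $\Qcal$.
\end{theorem}

The difficulty is that an improvement at time $t$ may depend on the past, while the law of $X_t$ may not. We therefore need countably many laws of $X_t$ that between them defeat uncountably many improvements. Lemma~\ref{lem:dual} supplies these laws as mixtures.

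\begin{proof}
The process is a supermartingale under each null law, so it is an e-process. By Lemma~\ref{lem:one}(2), it suffices to prove the following claim for each $t$. If $Y\ge\Eval_t$ is $\Fcal_t$-measurable, and the process $(\Eval_0,\dots,\Eval_{t-1},Y)$ has expectation at most one at all stopping times $\tau\le t$ under all null laws, then $Y=\Eval_t$ q.s. This is clear for $t=0$, since $\Eval_0=1$.

Assume the claim for $t-1$, and suppose that $\Qtt_0(Y>\Eval_t)>0$ for some $\Qtt_0\in\Qcal$. Let $\mu$ be the law of $X_t$ under $\Qtt_0$. Apply Lemma~\ref{lem:dual} with $\Theta=\Mcal_t$, $\nu_\theta=\theta$ and $s(\theta)=1-\theta(g_t)$. Assumption~\eqref{eq:D} holds because $g_t$ is admissible. Discard the zero terms among the resulting Borel measures $\pi_k$. Let $w_k$ be the mass of $\pi_k$, and let $\beta_k=w_k^{-1}\int\theta\,\pi_k(\dd\theta)$. Then
\[
\sum_kw_k\big(1-\beta_k(g_t)\big)\le1,\qquad\text{and}\qquad\sum_kw_k\,\beta_k(f)=\infty\quad\text{if }f\ge0\text{ and }\mu(f)>0.
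\]
Write $Y=Y(\omega,X_t)$ with $\omega=(U,V,X_1,\dots,X_{t-1})$, and put $f_\omega=Y(\omega,\cdot)-\Eval_{t-1}(\omega)g_t\ge0$. With positive $\Qtt_0$-probability, $\mu(f_\omega)>0$. For each such $\omega$, some $k$ satisfies $\beta_k(f_\omega)>\Eval_{t-1}(\omega)(1-\beta_k(g_t))$, that is, $\beta_k(Y(\omega,\cdot))>\Eval_{t-1}(\omega)$. There are countably many $k$, so for one of them
\[
Y'(\omega)=\max\big\{\Eval_{t-1}(\omega),\,\beta_k(Y(\omega,\cdot))\big\}
\]
exceeds $\Eval_{t-1}$ with positive $\Qtt_0$-probability.

It remains to show that $Y'$ satisfies the hypothesis of the claim for $t-1$, which is a contradiction. Fix $\Qtt\in\Qcal$ and $\tau\le t-1$. Let $\tau'=t$ on $\{\tau=t-1,\ Y'>\Eval_{t-1}\}$ and $\tau'=\tau$ elsewhere. Let $\Qtt^\theta\in\Qcal$ be obtained from $\Qtt$ by giving $X_t$ the law $\theta$. By Tonelli's theorem, the $\Qtt$-expectation of $(\Eval_0,\dots,\Eval_{t-2},Y')$ at $\tau$ is the $\pi_k/w_k$-average of the $\Qtt^\theta$-expectations of $(\Eval_0,\dots,\Eval_{t-1},Y)$ at $\tau'$. Each of these is at most one.
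\end{proof}

\section{SubGaussian admissibility, in full}\label{sec:subG}

Let $\Xcal=\RR$. Let $\Mcal$ be the set of laws $\nu$ with $\int e^{\lambda x}\nu(\dd x)\le e^{\lambda^2/2}$ for all $\lambda\in\RR$. Let $\Gcal$ be the null under which every conditional law of $X_t$ given the past lies in $\Mcal$. We always choose the transition kernels to lie in $\Mcal$ at every history. Let $\Gcal^{\rm na}\subset\Gcal$ consist of the laws with nonatomic kernels, and $\Gcal^{\rm iid}\subset\Gcal$ of the i.i.d.\ laws. In~\cite[Section~9]{RRLK}, the process~\eqref{eq:exp} is proved admissible for $\Gcal$, and is conjectured to be admissible for the nonatomic class.

Define
\[
\varphi_\lambda(x)=\frac{e^{\lambda x}-1-\lambda x}{e^{\lambda^2/2}-1}\quad(\lambda\ne0),\qquad\varphi_0(x)=x^2.
\]
For fixed $x$, this is a nonnegative continuous function of $\lambda$ that vanishes at infinity. A law $\nu$ belongs to $\Mcal$ if and only if it has mean zero and $\nu(\varphi_\lambda)\le1$ for all $\lambda$. For $w\in[0,\infty)$, let $\Kcal_w$ be the set of \emph{nonnegative} functions of the form
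\begin{equation}\label{eq:K}
g(x)=b+ax+\int\varphi_\lambda(x)\,m(\dd\lambda),
\end{equation}
where $a\in\RR$, $b\ge0$, and $m$ is a measure on $\RR$ with $b+m(\RR)=w$. Such a $g$ satisfies $\nu(g)\le w$ for all $\nu\in\Mcal$, with equality for the standard Gaussian law $\mathsf N$.

\begin{theorem}[All nonrandomized admissible subGaussian e-processes]\label{thm:subG}
Let $\Eval_t=e_t(X_1,\dots,X_t)$ for Borel functions $e_t:\RR^t\to[0,\infty]$. Then $(\Eval_t)$ is an admissible e-process for $\Gcal$ if and only if
\begin{equation}\label{eq:recursion}
e_0=1,\qquad\text{and}\qquad e_t(x,\cdot)\in\Kcal_{e_{t-1}(x)}\quad\text{for all }t\in\NN\text{ and }x\in\RR^{t-1}.
\end{equation}
In that case it is also admissible for each of $\Gcal^{\rm na}$, $\Gcal^{\rm iid}$ and $\Gcal^{\rm na}\cap\Gcal^{\rm iid}$.
\end{theorem}

\begin{corollary}[The nonatomic conjecture]\label{cor:conj}
For every probability measure $\Phi$ on $\RR$, the process
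\[
\int\exp\Big(\lambda\sum_{s\le t}X_s-\frac{\lambda^2t}2\Big)\,\Phi(\dd\lambda)
\]
is admissible for all four nulls. This includes~\eqref{eq:exp} and Robbins' normal mixture.
\end{corollary}

\begin{proof}
We have $e^{\lambda x-\lambda^2/2}=e^{-\lambda^2/2}(1+\lambda x)+(1-e^{-\lambda^2/2})\varphi_\lambda(x)$. Integrating in $\lambda$ against a measure of finite mass $w$ therefore gives an element of $\Kcal_w$. This yields~\eqref{eq:recursion}.
\end{proof}

Exponential mixtures do not exhaust the admissible bets. For instance, $(1+x)^2/2$ belongs to $\Kcal_1$ and vanishes at $x=-1$.

The proof of the theorem uses two lemmas. The first develops the idea in~\cite{RRLK} of perturbing a Gaussian so that it acquires an atom. Our perturbation inserts an arbitrary compactly supported measure with weight of order $\eta$, at a cost that is as high a power of $\eta$ as we wish.

\begin{lemma}[Inserting a measure into a Gaussian]\label{lem:perturb}
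Fix $K>0$ and an odd $n\in\NN$. Let $u_\eta$ be the uniform law on $[-\eta,\eta]$. There are $\kappa,C>0$ such that, for every $\eta\in(0,1]$ and every subprobability measure $\mu$ on $[-K,K]$, the measure
\[
\nu=\mathsf N+\kappa\eta\;\mu*(\delta_0-u_\eta)^{*n}
\]
has the following properties: $\nu-\kappa\eta\mu$ is nonnegative and has a Lebesgue density; $\nu\in\Mcal$; and $\nu(\varphi_\lambda)\ge1-C\eta^{2n+1}$ for all $\lambda\in\RR$.
\end{lemma}

\begin{proof}
By the binomial formula, $(\delta_0-u_\eta)^{*n}-\delta_0$ has a signed density that is supported in $[-n,n]$ and bounded by $2^n/\eta$. So $\nu-\mathsf N-\kappa\eta\mu$ has a density that is supported in $[-K-n,K+n]$ and bounded by $2^n\kappa$. Choose $\kappa$ so that $2^n\kappa$ is the minimum of the Gaussian density on that interval. This gives the first property. The total mass of $\nu$ is one. Since $n$ is odd, for $\lambda\ne0$ we have
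\[
e^{\lambda^2/2}-\int e^{\lambda x}\nu(\dd x)=\kappa\eta\Big(\frac{\sinh(\eta\lambda)}{\eta\lambda}-1\Big)^n\int e^{\lambda x}\mu(\dd x)\ge0.
\]
Thus $\nu\in\Mcal$, and in particular $\nu$ has mean zero. Using $\sinh(y)/y-1\le y^2e^{|y|}$, we obtain
\[
1-\nu(\varphi_\lambda)\le\kappa\,\eta^{2n+1}\,\frac{\lambda^{2n}e^{(K+n)|\lambda|}}{e^{\lambda^2/2}-1}.
\]
The fraction is bounded over $\lambda\ne0$. The case $\lambda=0$ follows by dominated convergence.
\end{proof}

The second lemma is a two-sided counterpart of the one-step representation for one-sided sub-$\psi$ laws in~\cite{LRR}.

\begin{lemma}[One-step domination]\label{lem:onestep}
Let $w\in[0,\infty)$, and let $f:\RR\to[0,\infty]$ be any function with $\nu(f)\le w$ for all finitely supported $\nu\in\Mcal$. Then $f\le g$ for some $g\in\Kcal_w$.
\end{lemma}

\begin{proof}
Let $\nu$ be a finitely supported law with mean zero, and put $r(\nu)=\max\{1,\sup_\lambda\nu(\varphi_\lambda)\}<\infty$. Since $\varphi_\lambda(0)=0$, the law $\nu/r(\nu)+(1-1/r(\nu))\delta_0$ belongs to $\Mcal$. Hence
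\begin{equation}\label{eq:r}
\nu(f)\le w\,r(\nu).
\end{equation}
Taking $\nu=(\delta_x+\delta_{-x})/2$ shows that $f$ is finite, and that every $x$ is an atom of some law in $\Mcal$.

The set $D=\{(b,m):b\ge0,\ b+m(\RR)\le w\}$ is convex, and it is compact when measures carry the vague topology. For each $x$, the right side of~\eqref{eq:K} is continuous in $(a,b,m)\in\RR\times D$. Fix a finite set $G\subset\RR$ containing $\pm1$. Consider the vectors in $\RR^G$ that lie below the right side of~\eqref{eq:K} for some $a\in\RR$ and $(b,m)\in D$. They form the sum of a compact convex set and a polyhedral cone, which is closed and convex.

If $f|_G$ were outside this set, some nonzero $\nu\in\RR^G$ would make $\nu(f)$ strictly larger than the supremum of $\nu$ over the set. That supremum is finite only if $\nu\ge0$ and $\sum_{x\in G}x\,\nu_x=0$. After normalizing $\nu$ to a law, it equals $w\,r(\nu)$. This contradicts~\eqref{eq:r}. So some triple $(a,b,m)$ dominates $f$ on $G$.

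Because $f(\pm1)\ge0$, every such triple has $|a|\le w\max\{1,\sup_\lambda\varphi_\lambda(1)\}$. The sets of these triples, indexed by $G$, are therefore compact and have the finite intersection property. A common element dominates $f$ on $\RR$. Finally, increase $b$ until $b+m(\RR)=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subG}]
\emph{Sufficiency.} Under~\eqref{eq:recursion}, the process is a nonnegative supermartingale for every law in $\Gcal$, so it is valid. Let $\Qcal$ be any of the four nulls. Let $A\in\Fcal_t$ and $\Qtt_0\in\Qcal$ satisfy $\Qtt_0(A)>0$. We show that the inequality in Lemma~\ref{lem:one}(2) fails for every $\eps>0$. For $t=0$, take $\tau=0$.

For $t\ge1$, fix an odd $n\ge t$, and choose $K$ so that $A_K=A\cap\{\max_{s\le t}|X_s|\le K\}$ has $\Qtt_0(A_K)>0$. Choose the kernels of $\Qtt_0$ to be nonatomic at every history if $\Qcal\subset\Gcal^{\rm na}$, and all equal to one law if $\Qcal\subset\Gcal^{\rm iid}$. Restrict each kernel to $[-K,K]$ and apply Lemma~\ref{lem:perturb}. This produces measurable kernels, which define a law $\Qtt_\eta$. The construction preserves both the absence of atoms and the i.i.d.\ property, so $\Qtt_\eta\in\Qcal$. The first property in the lemma gives
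\[
\Qtt_\eta(A)\ge(\kappa\eta)^t\,\Qtt_0(A_K).
\]
The other two give $\nu(g)\ge(1-C\eta^{2n+1})w$ for each new kernel $\nu$ and each $g\in\Kcal_w$. Hence
\[
1-\EE_{\Qtt_\eta}[\Eval_t]\le tC\eta^{2n+1}.
\]
Since $2n+1>t$, this is smaller than $\eps\,\Qtt_\eta(A)$ for small $\eta$. So the inequality fails with $\tau=t$.

\emph{Necessity.} Let $(\Eval_t)$ be admissible for $\Gcal$. As in~\cite{Clerico}, we use continuation values over finitely supported kernels. For a horizon $T$, put $\ell^T_T=e_T$ and
\[
\ell^T_t(x)=\max\Big\{e_t(x),\ \sup_\nu\nu\big(\ell^T_{t+1}(x,\cdot)\big)\Big\},\qquad t<T,
\]
where $\nu$ runs over the finitely supported laws in $\Mcal$. Making nearly optimal choices at the finitely many nodes of a tree shows that $\ell^T_0$ is a supremum of values $\EE_\Qtt[\Eval_\tau]$ with $\Qtt\in\Gcal$ and $\tau\le T$. Thus $\ell^T_0\le1$. The increasing limits $\ell_t=\lim_T\ell^T_t$ satisfy $\ell_0\le1$, $\ell_t\ge e_t$, and $\nu(\ell_{t+1}(x,\cdot))\le\ell_t(x)$ for all such $\nu$. Put $g_0=1$. By Lemma~\ref{lem:onestep}, we can choose recursively, for every $x\in\RR^t$,
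\[
g_{t+1}(x,\cdot)\in\Kcal_{g_t(x)}\qquad\text{with}\qquad g_{t+1}(x,\cdot)\ge\ell_{t+1}(x,\cdot).
\]

The functions $g_t$ need not be jointly measurable. Even so, any nonnegative Borel functions $e'_t\le g_t$ define an e-process. To see this, fix $T$ and a law in $\Gcal$ with kernels $\mu_t$. Define Borel functions by $v_T=e'_T$ and
\[
v_t(x)=\max\Big\{e'_t(x),\ \int v_{t+1}(x,y)\,\mu_{t+1}(x,\dd y)\Big\}.
\]
Each section $g_{t+1}(x,\cdot)$ is Borel and has integral at most $g_t(x)$ under $\mu_{t+1}(x,\cdot)$. So $v_t\le g_t$ by backward induction. The $v_t$ therefore give a supermartingale that starts at $v_0\le1$ and dominates the process up to time $T$.

If $e_t(x)<g_t(x)$ at some $t$ and $x$, raise $e_t$ to $g_t(x)$ at that one point. The result is an e-process. The event $\{(X_1,\dots,X_t)=x\}$ is nonpolar, since every real number is an atom of some law in $\Mcal$. This contradicts admissibility. Hence $e_t=g_t$ for all $t$, which gives~\eqref{eq:recursion}.
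\end{proof}

\section{Summary}

Domination by martingales decides whether an e-process is valid, and the size of the gap to those martingales decides whether it is admissible. For a finite null, the gap must close under some tight law at each time and on almost every path. For a general null, it must be integrable against improper priors that give infinite weight to stopping on each relevant event. The other instruments obey parallel criteria.

Three limits of these results should be kept in mind. For a p-process or test that uses all the external randomness under an infinite null, the condition of Theorem~\ref{thm:main} is only shown to be sufficient, and the exact criterion we have is Lemma~\ref{lem:one}. Theorem~\ref{thm:subG} does not list the randomized admissible e-processes. Finally, we do not claim that every instrument is dominated by an admissible one. Without a reference measure, this can fail already for e-variables~\cite{LRR}.

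\begin{thebibliography}{99}

\bibitem{Blyth} C.~R. Blyth. On minimax statistical decision procedures and their admissibility. \emph{Annals of Mathematical Statistics}, 22:22--42, 1951.

\bibitem{BS} W.~Brannath and W.~Schachermayer. A bipolar theorem for $L^0_+(\Omega,\mathcal F,\mathbb P)$. In \emph{S\'eminaire de Probabilit\'es XXXIII}, pages 349--354. Springer, 1999.

\bibitem{Clerico} E.~Clerico. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769, 2026.

\bibitem{Grzegorek} E.~Grzegorek. Solution of a problem of Banach on $\sigma$-fields without continuous measures. \emph{Bulletin de l'Acad\'emie Polonaise des Sciences, S\'erie des Sciences Math\'ematiques}, 28:7--10, 1980.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{KL} A.~S. Kechris and A.~Louveau. \emph{Descriptive Set Theory and the Structure of Sets of Uniqueness}. Cambridge University Press, 1987.

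\bibitem{LRR} M.~Larsson, A.~Ramdas, and J.~Ruf. Testing hypotheses generated by constraints. \emph{Mathematics of Operations Research}, 2026. arXiv:2504.02974.

\bibitem{LRRtest} M.~Larsson, J.~Ruf, and A.~Ramdas. A complete characterization of testable hypotheses. arXiv:2601.05217, 2026.

\bibitem{Ramdas} A.~Ramdas. Truthful and admissible principal--agent testing with nuisance parameters. arXiv:2610.41283, 2026.

\bibitem{RM} A.~Ramdas and D.~Martinez-Taboada. Gaussian-efficient nonasymptotic confidence sets for unbounded means. arXiv:2610.42058, 2026.

\bibitem{RRLK} A.~Ramdas, J.~Ruf, M.~Larsson, and W.~M. Koolen. Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167, 2020.

\bibitem{Stein} C.~Stein. A necessary and sufficient condition for admissibility. \emph{Annals of Mathematical Statistics}, 26:518--522, 1955.

\bibitem{Talagrand} M.~Talagrand. Separation of orthogonal sets of measures (results of G.~Mokobodzki). In \emph{Abstracta, 9th Winter School on Abstract Analysis}, pages 173--175. Czechoslovak Academy of Sciences, 1981.

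\end{thebibliography}

\appendix

\section{Auxiliary examples}\label{sec:examples}

The first example shows that some regularity of the null is needed for countable additivity in Theorem~\ref{thm:main}.

\begin{example}[Countably additive priors do not always suffice]\label{ex:analytic}
A set $Z\subset\RR$ is universally null if every finite Borel measure on $Z$ is carried by a countable set. Grzegorek~\cite{Grzegorek} proved, with no axioms beyond ZFC, that some universally null set has the same cardinality as some set of positive outer Lebesgue measure. We may place the former, $Z$, in $[2,3]$. Replacing the latter by the union of its rational translates modulo one, we get a set $S\subset[0,1]$ of outer measure one and a bijection $\zeta:S\to Z$.

Let all observations equal $X_1$. The null consists of a law $\Qtt_*$ under which $X_1$ is uniform on $[0,1]$, and laws $\Qtt_x$, $x\in S$, under which $X_1$ is uniform on $\{x,\zeta(x)\}$. Put $\Eval_0=1$ and $\Eval_t=2\cdot\1_{X_1\ge2}$ for $t\ge1$. This is a supermartingale under $\Qtt_*$ and a martingale under each $\Qtt_x$. Since $S$ meets every Borel subset of $[0,1]$ of positive measure, Fubini's theorem shows that every nonpolar event has positive probability under some $\Qtt_x$. Lemma~\ref{lem:one}(2), with $\tau=t$, shows that $(\Eval_t)$ is admissible.

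The map $\Qtt_x\mapsto\zeta(x)$ is a continuous injection into $Z$. Hence any countably additive prior is carried by $\Qtt_*$ and the laws $\Qtt_x$ with $x$ in a countable set $S_0$. The event $A=\{X_1\in[0,1]\setminus S_0\}$ has $\Qtt_*(A)=1$, and $\Qtt_x(A)=0$ for $x\in S_0$. Moreover,
\[
\Qtt_*(A\cap\{\tau=1\})\le\Qtt_*(\tau\ge1)=1-\EE_{\Qtt_*}[\Eval_\tau].
\]
So for $\Qtt_0=\Qtt_*$ and $t=1$, the second integral in Theorem~\ref{thm:main}(2) is at most the first.
\end{example}

The second example shows that a test can be admissible merely because it leaves a competitor no randomness to work with.

\begin{example}[Spare randomness is needed]\label{ex:spare}
Let $\alpha=1/2$, let $W$ be a uniform variable on $[0,1)$ that generates $\Fcal_0$, and let $\Xcal=\{0,1,\ast,\mathsf a,\mathsf r\}$. For a finite word $w$ over $\{0,1,\ast\}$, let $x^w$ be the path $(w,\ast,\ast,\dots)$. Let $I_w\subset[0,1)$ be the dyadic interval coded by the binary letters of $w$, and $|I_w|$ its length. Let $x^{\mathsf a}$ and $x^{\mathsf r}$ be the two constant paths with letters $\mathsf a$ and $\mathsf r$.

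The test has $\psi_0=0$. It never rejects on $x^{\mathsf a}$, and it rejects at time one on $x^{\mathsf r}$. On $x^w$, it rejects as soon as $W$ lies outside the interval coded by the letters seen so far. Under $\Qtt_w$, the data have law
\[
\tfrac14\,\delta_{x^w}+\big(\tfrac14+\tfrac18|I_w|\big)\delta_{x^{\mathsf r}}+\big(\tfrac12-\tfrac18|I_w|\big)\delta_{x^{\mathsf a}}.
\]
Then $\alpha-\Qtt_w(\psi_\infty=1)=|I_w|/8$, so the test is valid for the countable null $\{\Qtt_w\}$.

To see that it is admissible, let $A\in\Fcal_t$ be a nonpolar subset of $\{\psi_t=0\}$. Regard its section along each path as a set of values of $W$. If the section along $x^{\mathsf a}$ has measure $\beta>0$, then $\Qtt_w(A\cap\{\psi_\infty=0\})\ge3\beta/8$, which exceeds $|I_w|/8$ for suitable $w$. Otherwise $t\ge1$, and for some word $w$ of length $t$ the section $B\subset I_w$ along $x^w$ has positive measure. By the Lebesgue density theorem, some extension $w'$ of $w$ has $|B\cap I_{w'}|>|I_{w'}|/2$. Then $\Qtt_{w'}(A\cap\{\psi_\infty=0\})>|I_{w'}|/8$. In both cases the inequality in Lemma~\ref{lem:one}(3) fails.

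However, the nonpolar event $A=\{X_1=\ast\}\subset\{\psi_1=0\}$ satisfies $\Qtt_w(A\cap\{\psi_\infty=0\})\le|I_w|/4$ for all $w$. For this event, the second integral in Theorem~\ref{thm:main}(3) is at most twice the first, whatever the prior.
\end{example}

\end{document}
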